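# Sharp steady-state approximations in total variation for Markov processes under fast regime switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multidimensional birth–death processes with Lipschitz rates of order $n$, modulated by a Markov chain that switches at rate $n^\alpha$. Arapostathis, Pang and Zheng gave the rate $n^{-(\alpha\wedge1)/2}$ for the steady-state diffusion approximation, tested against locally Lipschitz functions. When the diffusion is uniformly elliptic, we prove this rate in weighted total variation and over convex sets, with no logarithmic factor and under a weaker moment hypothesis. When the diffusion contracts the Wasserstein distance, we prove the rate in that distance, however degenerate the noise. The rate is optimal for every $\alpha>0$. With neither ellipticity nor contraction it can fail for every $\alpha<1$, even under the hypotheses of the earlier theorem. The proofs rest on a bound for the entropy production of the stationary chain.

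## 1. Introduction

Diffusion limits for queues in a rapidly changing environment have been obtained for infinite-server systems in [1] and for multiclass many-server systems in [2]. Error bounds in steady state, for a general class of unmodulated chains, are due to Gurvich [13]; see also Braverman and Dai [7]. Arapostathis, Pang and Zheng [3] extended Gurvich's approach to an environment that switches at rate $n^\alpha$. Their Theorem 2.2 asserts an error of order
$$\varepsilon=n^{-(\alpha\wedge1)/2}$$
for locally Lipschitz test functions dominated by a Lyapunov function $V$ of the diffusion. It assumes that the stationary means of $V(x)(1+|x|)^5$ under the chain are bounded.

Our first result, Theorem 2.1, assumes that the diffusion is uniformly elliptic, which is automatic for $\alpha\ge1$. For lattice chains it gives the rate $\varepsilon$ in $V$-weighted total variation, for the joint law of the state and the environment. For general jumps it gives the same bound after smoothing on the scale of one jump, and hence the rate $\varepsilon$ uniformly over convex sets. The exponent $5$ is lowered to $3$. If the averaged fluid model is stable at infinity, no ergodicity or moment hypothesis on the chain is needed (Corollary 2.1).

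For $\alpha<1$ the dominant noise comes from the environment, and it is degenerate whenever there are at most $d$ regimes, $d$ being the dimension. The gradient estimates used in [3] need uniform ellipticity, and Example 3.3 shows that [3, Theorem 2.2] is false as stated for every $\alpha<1$. Our second result, Theorem 2.2, recovers the rate $\varepsilon$ for Lipschitz test functions when the diffusion contracts the Wasserstein distance. It covers the modulated multiclass $M/M/n+M$ queue for all $\alpha$ and any number of regimes. We do not obtain the sharp rate for faster-growing test functions in the degenerate case. Example 3.1 shows that neither theorem holds with a better rate.

The proofs in [3, 13] use a Lipschitz bound on the Hessian of the solution of a Poisson equation with Lipschitz data. For $d\ge2$ such a bound can fail even for the Ornstein–Uhlenbeck generator, by an example of Raič discussed in [11]. The usual substitutes cost a logarithm, as in [6, 10]. We use only second derivatives of the solution, in $L^2$, and take the missing derivative from the stationary law of the chain, through its entropy production.

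This entropy estimate is a jump-process analogue of the Fisher information bounds for invariant measures of diffusions in [5, 16], and it uses the functional of Donsker and Varadhan [9]. The correctors for the environment come from [3]. Composing flows to pass from a spanning family of directions to all directions is an idea of Hörmander [15].

The closest total variation result known to us is that of Barbour, Luczak and Xia [4]. For unmodulated density dependent chains with smooth rates, they give a discrete normal approximation with error $O(n^{-1/2}\log n)$. They also track the dependence on the dimension, which we do not. Sharp Kolmogorov bounds for one-dimensional queues appear in [8]. The logarithm has been removed from Wasserstein bounds in the central limit theorem, for independent sums in [18] and for additive functionals of Markov chains in [19].

### 1.1. Organization of the paper

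Section 2 contains the model and the results, and Section 3 the examples. Theorems 2.1 and 2.2 are proved in Sections 4 and 5. Proposition 2.1 is proved in Appendix A.

### 1.2. Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $A:B=\sum A_{ij}B_{ij}$, and $\nabla^2:F=\sum\partial_{ij}F_{ij}$. For a signed measure $m$, we let $\|m\|_V=\int V\,d|m|$. The Wasserstein distance of order one is $d_{\rm W}$. The positive constants $C,c,\kappa$ do not depend on $n$ and may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. All estimates are for sufficiently large $n$. We usually suppress the index $n$.

## 2. Model and Results

Let $Q=[q_{kl}]$ be an irreducible rate matrix on a finite set $\mathcal K$, with invariant law $\pi$. A single regime is allowed. Fix $\alpha>0$. For each $n$, let $\mathfrak X\subset\mathbb R^d$ be countable without accumulation points, and let $(X,J)$ be an irreducible chain on $\mathfrak X\times\mathcal K$ with transitions
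$$(x,k)\to(x+z,k)\ \text{ at rate }\xi_z(x,k),\quad z\in\mathcal Z,\qquad\quad (x,k)\to(x,l)\ \text{ at rate }n^\alpha q_{kl}.$$
The functions $\xi_z(\cdot,k)$ are defined on all of $\mathbb R^d$, and may be negative off $\mathfrak X$. The following is assumed throughout.

**Assumption 2.1.**

1. The set $\mathcal Z$ has at most $C$ elements, each of norm at most $C$.
2. $|\xi_z(x,k)-\xi_z(y,k)|\le C|x-y|$.
3. There is $x_*\in\mathbb R^d$ such that $a_z(k):=\xi_z(x_*,k)\in[0,Cn]$ and $\sum_{k,z}\pi_ka_z(k)z=0$.
4. $\sum_za_z(k)zz^{\mathsf T}\ge cnI$ for every $k$.

This is essentially [3, Assumption 2.2]. We bound the total number of jumps rather than the number available at each state, and we require no convergence in item 4. Set
$$h=n^{-\max\{1/2,\,1-\alpha/2\}},\qquad N=n^\alpha,\qquad\delta=h\sqrt n,\qquad \widehat X=h(X-x_*).$$
Then
$$nh=\varepsilon^{-1},\qquad h=\varepsilon\delta^2,\qquad\delta\le1,\qquad N^{-1/2}\le\varepsilon.\tag{2.1}$$
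The process $\widehat X$ jumps by $hz$ at rate
$$\hat\xi_z(x,k)=\xi_z(x_*+x/h,k)=a_z(k)+h^{-1}\eta_z(x,k).$$
The functions $\eta_z(\cdot,k)$ so defined are uniformly Lipschitz and vanish at $0$. Let
$$v_k=h\sum_za_z(k)z,\qquad \Gamma_k=h^2\sum_za_z(k)zz^{\mathsf T},\qquad b_k(x)=\sum_z\eta_z(x,k)z,\qquad \bar b=\sum_k\pi_kb_k.$$
Let $\Upsilon$ be the deviation matrix of $Q$, and put $\phi=N^{-1}\Upsilon v$. Thus $NQ\phi=-v$, $\sum_k\pi_k\phi_k=0$, $|v_k|\le C/\varepsilon$ and $|\phi_k|\le C\varepsilon$. The diffusion model $Y$ of [3] has generator
$$\mathcal A=\tfrac12\Sigma:\nabla^2+\bar b\cdot\nabla,\qquad \Sigma=\sum_k\pi_k\bigl(\Gamma_k+v_k\phi_k^{\mathsf T}+\phi_kv_k^{\mathsf T}\bigr).$$
We denote its semigroup by $P_t$ and set $\sigma=\Sigma^{1/2}$. The last two terms of $\Sigma$ contribute $N\sum_{k\ne l}\pi_kq_{kl}((\phi_k-\phi_l)\cdot y)^2$ to $y^{\mathsf T}\Sigma y$. By irreducibility,
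$$y^{\mathsf T}\Sigma y\ \asymp\ \delta^2|y|^2+N\sum_k(\phi_k\cdot y)^2\ \asymp\ \delta^2|y|^2+N^{-1}\sum_k(v_k\cdot y)^2.\tag{2.2}$$
In particular,
$$|\sigma|\le C,\qquad|\sigma^{-1}|\le C/\delta,\qquad|\sigma^{-1}\phi_k|\le C\varepsilon.\tag{2.3}$$

We write $\mu$ and $\nu$ for the stationary laws of $(\widehat X,J)$ and $Y$, and $\mu_k$ for the law of $\widehat X$ given $J=k$ under $\mu$.

### 2.1. Exponential ergodicity

Let $\varphi_t$ be the flow of the averaged fluid equation $\dot x=\bar b(x)$.

**Assumption 2.2.** There is $T>0$, independent of $n$, such that $|\varphi_T(x)|\le\frac12|x|+C$ for all $x$.

**Proposition 2.1.** *Grant Assumption 2.2 and fix $m\ge2$. For large $n$, the chain $(\widehat X,J)$ is exponentially ergodic and $\mu(\langle x\rangle^m)\le C$. Moreover, $V=\langle x\rangle^m$ satisfies*
$$P_tV\le Ce^{-\kappa t}V+C,\qquad t\ge0.\tag{2.4}$$

### 2.2. Steady-state approximations

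**Assumption 2.3.** We have $\Sigma\ge cI$. In addition, (2.4) holds for a continuous $V\ge1$, independent of $n$, which tends to infinity at infinity and satisfies $V(x+y)\le CV(x)$ for $|y|\le1$.

The second part follows from the Lyapunov condition [3, Assumption 2.3] by Dynkin's formula. By (2.2), the first part always holds when $\alpha\ge1$. When $\alpha<1$, it says that the vectors $n^{-1}\sum_za_z(k)z$, $k\in\mathcal K$, span $\mathbb R^d$ uniformly in $n$.

**Theorem 2.1.** *Grant Assumption 2.3, and suppose that the chain has a stationary law with $\mu(V\langle x\rangle^3)\le C$. Then the following hold for every $\alpha>0$.*

*(a) There is a probability measure $\varkappa$ on the ball $\{|x|\le Ch\}$ such that*
$$\sum_k\pi_k\|\mu_k*\varkappa-\nu\|_V\le C\varepsilon.$$

*(b) For every locally Lipschitz $f$ with $|f|+|\nabla f|\le V$ a.e., every convex Borel set $S$, and every $k$,*
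$$|\mu_k(f)-\nu(f)|\le C\varepsilon,\qquad|\mu_k(S)-\nu(S)|\le C\varepsilon.$$

*(c) Suppose that $\mathfrak X,\mathcal Z\subset\mathbb Z^d$, and that the jumps $z$ with $\max_ka_z(k)\ge cn$ generate the group $\mathbb Z^d$. Then*
$$\sum_{k\in\mathcal K}\ \sum_{x\in h(\mathbb Z^d-x_*)}V(x)\,\Bigl|\mu(\{x\}\times\{k\})-\pi_k\,\nu\bigl(x+[-\tfrac h2,\tfrac h2)^d\bigr)\Bigr|\le C\varepsilon.$$

The first bound in (b) contains the conclusion of [3, Theorem 2.2]. Combining the theorem with Proposition 2.1 gives a statement whose hypotheses involve only the coefficients.

**Corollary 2.1.** *If Assumption 2.2 holds and $\Sigma\ge cI$, then the conclusions of Theorem 2.1 hold with $V=\langle x\rangle^m$ for every $m\ge2$.*

The next theorem places no condition on $\Sigma$.

**Theorem 2.2.** *Suppose that*
$$\operatorname{Lip}(P_tf)\le Ce^{-\kappa t}\operatorname{Lip}(f)\qquad\text{for all }t\ge0\text{ and all Lipschitz }f.\tag{2.5}$$
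*Then, for every $\alpha>0$ and all large $n$, the chain is exponentially ergodic and*
$$\max_k d_{\rm W}(\mu_k,\nu)\le C\varepsilon.$$

## 3. Examples

**Example 3.1** (The rate is optimal). Consider an $M/M/\infty$ queue with unit service rate. Let $\mathcal K=\{1,2\}$, $q_{12}=2$ and $q_{21}=1$, and let the arrival rate be $2n$ in regime 1 and $n$ in regime 2. Then $x_*=4n/3$, $\bar b(x)=-x$ and $\Sigma\asymp1$, so $\nu$ is a centered normal law. Corollary 2.1 and Theorem 2.2 both apply.

In stationarity, given the environment, $X(0)$ is Poisson with mean $n(1+\Lambda)$, where $\Lambda=\int_0^\infty e^{-s}\mathbf 1\{J(-s)=1\}\,ds$. The stationary equation for $\dot\Lambda=\mathbf 1\{J=1\}-\Lambda$ shows that $\Lambda$ has the $\mathrm{Beta}(N,2N)$ law. The third cumulant of this mixed Poisson law gives
$$\mu(x^3)-\nu(x^3)=h^3\Bigl(\frac{4n}3+\frac{2n^2}{3(3N+1)}+\frac{4n^3}{27(3N+1)(3N+2)}\Bigr)\ge c\varepsilon.$$

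Let $f_R=x^3\chi(x/R)$, where $\chi\in C_c^\infty$ equals one on $[-1,1]$. Theorem 2.1(b) with $V=\langle x\rangle^5$ bounds the error for $x^3-f_R$ by $C\varepsilon R^{-2}$. Hence $|\mu(f_R)-\nu(f_R)|\ge c\varepsilon$ for one fixed large $R$. Moving the mass of $\nu$ to the centers of the cells changes $\nu(f_R)$ by only $O(h^2)$. So the Wasserstein, convex-set and lattice total variation distances are all of exact order $\varepsilon$, for every $\alpha>0$.

**Example 3.2** (Multiclass $M/M/n+M$ queues). Let class $i$ have positive arrival, service and abandonment rates $n\lambda_i(k)$, $s_i(k)$ and $\gamma_i(k)$. Bars denote $\pi$-averages, and we assume $\sum_i\bar\lambda_i/\bar s_i=1$. Under static priority, $x_i\wedge(n-\sum_{j<i}x_j)^+$ servers work on class $i$. Assumption 2.1 holds with $x_{*,i}=n\bar\lambda_i/\bar s_i$.

The function $\bar b_i$ depends only on $x_1,\dots,x_i$, and its slope in $x_i$ is $-\bar s_i$ or $-\bar\gamma_i$. So the difference $y$ of two copies of $Y$ driven by the same Brownian motion satisfies
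$$\tfrac{d}{dt}|y_i|\le-c|y_i|+C\sum_{j<i}|y_j|.$$
This gives (2.5) and Assumption 2.2, and Theorem 2.2 applies for all $\alpha$ and $\mathcal K$. If $\alpha\ge1$, or if the vectors $(\lambda_i(k)-s_i(k)\bar\lambda_i/\bar s_i)_{i\le d}$, $k\in\mathcal K$, span $\mathbb R^d$, then Theorem 2.1(c) also holds, with every polynomial weight.

**Example 3.3** (Failure for $\alpha<1$). Let $d=1$ and $\mathfrak X=\mathbb Z$, with rates that do not depend on $k$. Let $b$ be odd, with $b(x)=\min\{x,1-x\}$ for $x\ge0$, and let $\vartheta(x)=(\min\{x,\frac12-x\})^+$. The birth and death rates at $j$ are $n\lambda_j^+$ and $n\lambda_j^-$, where
$$\lambda_j^\pm=1+\varepsilon\bigl(b^\pm(hj)+\vartheta(hj)\bigr).$$
Then $x_*=0$, $\bar b=b$ and $\Sigma=2\delta^2$. The Lyapunov condition of [3] holds with $V=1+x^2/10$, and Proposition 2.1 gives ergodicity and the moment bound. So all hypotheses of [3, Theorem 2.2] are met. The law $\nu$ is symmetric.

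Let $p_j$ be the stationary probability of $j$. For $j\ge1$, detailed balance gives
$$\frac{p_j}{p_{-j}}=\frac{\lambda^+_{-j}}{\lambda_j^-}\prod_{0<i<j}\Bigl(1-\frac{\varepsilon^2b\vartheta}{(1+\varepsilon b^+)(1+\varepsilon\vartheta)}(hi)\Bigr).$$
This ratio is at most $1$ for all $j\ge1$, and at most $\exp(-c\varepsilon^2/h)$ when $hj\ge\frac12$. Also, $p_{-j}$ is nondecreasing for $0\le hj\le1$. These facts imply $\mu(x\le-\frac12)\ge c$. For the odd function $f(x)=\frac14\max\{-1,\min\{1,2x\}\}$, we obtain
$$|\mu(f)-\nu(f)|\ge c\min\{1,\varepsilon^2/h\}=c\min\{1,n^{1-3\alpha/2}\}.$$
This is of larger order than $n^{-\alpha/2}$ for every $\alpha<1$. For $\alpha\le\frac23$ it does not even tend to zero.

**Example 3.4** (The moment hypothesis cannot simply be dropped). Let $d=\alpha=1$, with birth rate $n+|j|+(j^-\wedge\sqrt n)$ and death rate $n+|j|+(j^+\wedge\sqrt n)$ at $j\in\mathbb Z$. Then $\Sigma=2$ and $\bar b(x)=-\operatorname{sgn}(x)(|x|\wedge1)$, so Assumption 2.3 holds with $V=\cosh(x/2)$. The chain is positive recurrent, but $p_{j+1}/p_j\to1$ as $j\to\infty$. Therefore $\mu(V)=\infty$.

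## 4. Proof of Theorem 2.1

Fix a smooth weight $W\ge1$, independent of $n$, such that
$$|\nabla W|+|\nabla^2W|\le CW,\qquad\mu(W\langle x\rangle^2)\le C.\tag{4.1}$$
Then $W(x+y)\le e^{C|y|}W(x)$, and the constant weight $1$ also satisfies (4.1). We write $\|F\|=\int W|F|\,dx$ and $\Delta_zF=F(\cdot+hz)-F$. Lemmas 4.1 and 4.2 use only Assumption 2.1 and (4.1).

Let $U$ be the uniform density on $[-h/2,h/2)^d$. Define $\rho_k=U*\mu_k$ and $\rho=\sum_k\pi_k\rho_k$, so that $\rho_k\le C\rho\le Ch^{-d}$. Set
$$\tilde\xi_z(\cdot,k)=\frac{U*(\hat\xi_z(\cdot,k)\mu_k)}{\rho_k}\ \text{ on }\{\rho_k>0\},\qquad\tilde\xi_z=\hat\xi_z^+\ \text{ elsewhere}.$$
By the Lipschitz hypothesis,
$$\tilde\xi_z\ge0,\qquad|\tilde\xi_z-\hat\xi_z^+|\le C\ \text{ everywhere},\qquad|\tilde\xi_z-\hat\xi_z|\le C\ \text{ on }\{\rho_k>0\}.\tag{4.2}$$

Let $L=\sum_z\tilde\xi_z\Delta_z+NQ$. Its adjoint with respect to $dx\otimes\pi$ is
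$$(L^*F)_k=\sum_z\Delta_{-z}(\tilde\xi_zF_k)+N(Q^*F)_k,\qquad q^*_{kl}=\pi_lq_{lk}/\pi_k.$$
Convolving the balance equations for $\mu$ with $U$ gives
$$\sum_z\Delta_{-z}(\tilde\xi_z\rho_k)+N\sum_lq^*_{kl}\rho_l=0.\tag{4.3}$$
We measure the entropy production by
$$\mathcal D_k=\sum_z\tilde\xi_z(\cdot-hz,k)\bigl(\Delta_{-z}\sqrt{\rho_k}\bigr)^2+N\sum_{l\ne k}q^*_{kl}\bigl(\sqrt{\rho_l}-\sqrt{\rho_k}\bigr)^2,\qquad D_W=1+\sum_k\|\mathcal D_k\|.$$

**Lemma 4.1.** *We have $D_1\le C$, and*
$$D_W\le C+C\int W\langle x\rangle\rho\log^+\rho<\infty.$$

*Proof.* Fix $(x,k)$ and put $t=\rho_k(x)$. List as $(p_i,t_i)$ the pairs $(\tilde\xi_z(x-hz,k),\rho_k(x-hz))$ for $z\in\mathcal Z$ and $(Nq^*_{kl},\rho_l(x))$ for $l\ne k$. Let $p=\sum_z\tilde\xi_z(x,k)-Nq_{kk}$. Equation (4.3) reads $\sum_ip_it_i=pt$, and (4.2) gives $|p-\sum_ip_i|\le C$.

Put $F_k=\rho_k\log\rho_k$. If $t>0$, the inequality $s\log(s/t)\ge(\sqrt s-\sqrt t)^2+s-t$ yields
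$$(L^*F)_k(x)=\sum_ip_it_i\log\frac{t_i}t\ \ge\ \mathcal D_k(x)-C\rho_k(x).\tag{4.4}$$
If $t=0$, every $p_it_i$ vanishes, and so do $(L^*F)_k(x)$ and $\mathcal D_k(x)$.

For $s\ge1$ we have $t\log^-t\le s(t+e^{-s})$. Taking for $s$ a large multiple of $\langle x\rangle$ and using (4.1), we get $\int W\langle x\rangle\rho_k\log^-\rho_k\le C$. Since $\rho_k$ is bounded for fixed $n$, the function $W\langle x\rangle F_k$ is integrable. We may therefore integrate (4.4) against $\widetilde W_k=W+\phi_k\cdot\nabla W\asymp W$, which gives
$$\sum_k\pi_k\int\widetilde W_k\mathcal D_k\le C+\sum_k\pi_k\int F_k\,(L\widetilde W)_k.$$

If $W\equiv1$, then $L\widetilde W=0$. In general, $\tilde\xi_z=a_z+O(\langle x\rangle/h)$ on $\{\rho_k>0\}$. On that set, (2.1) and Taylor's formula give
$$\sum_z\tilde\xi_z\Delta_zW=v_k\cdot\nabla W+O(\langle x\rangle W),\qquad\sum_z\tilde\xi_z\Delta_z(\phi_k\cdot\nabla W)=O(\langle x\rangle W).$$
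Since $N(Q\widetilde W)_k=-v_k\cdot\nabla W$, it follows that $|L\widetilde W|\le C\langle x\rangle W$ there. This proves the lemma. ∎

Call $z$ *fast in regime $k$* if $a_z(k)\ge c_0n$, where $c_0$ is a small constant. Apply the Cauchy–Binet formula to the matrix in item 4 of Assumption 2.1. It shows that each regime has fast jumps $z_{k1},\dots,z_{kd}$ whose determinant has modulus at least $c$.

Let $\mathscr B=\{|x|\le c_1/\varepsilon\}$, with $c_1$ so small that $\tilde\xi_z(\cdot,k)\ge c_0n/2$ on $\mathscr B$ whenever $z$ is fast in regime $k$. For such $z$, and for all $k,l$ by irreducibility,
$$\int_{\mathscr B}W(\Delta_z\sqrt{\rho_k})^2\le\frac{CD_W}n,\qquad\int W(\sqrt{\rho_k}-\sqrt{\rho_l})^2\le\frac{CD_W}N.\tag{4.5}$$
By the Cauchy–Schwarz inequality and (4.1), for each fixed $\theta>0$,
$$\|\mathbf 1_{\mathscr B}\Delta_z\rho_k\|\le Cn^{-1/2}D_W,\qquad\|\langle x\rangle(\rho_k-\rho)\|\le C\varepsilon D_W,\qquad\|\mathbf 1_{(\theta\mathscr B)^c}\,\rho\|\le C_\theta\varepsilon^2.\tag{4.6}$$

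We now smooth twice. Let $\omega$ be the law of $h\sum_{k,i}t_{ki}z_{ki}$, where the $t_{ki}$ are independent and uniform on $[-\frac12,\frac12]$. For $z=z_{ki}$ and any $F$,
$$z\cdot\nabla(\omega*F)=h^{-1}\omega'*\Delta_zF,\tag{4.7}$$
where $\omega'$ is a probability measure on $\{|x|\le Ch\}$. Let $K$ be the probability density proportional to $e^{-\langle x/\varepsilon\rangle}$. Define
$$r_k=\omega*\rho_k,\qquad g_k=K*r_k,\qquad r=\sum_k\pi_kr_k,\qquad g=\sum_k\pi_kg_k.$$
The law $\omega$ has density at least $ch^{-d}$ on $\{|x|\le ch\}$. Hence $U\le C\,\omega*U$, and so $\rho\le Cr$. Also, $|\nabla^jK|\le C_j\varepsilon^{-j}K$, and both $K$ and $g$ vary by a bounded factor over distances of order $\varepsilon$.

For a smooth scalar, vector or matrix function $F$, we write $F=\mathcal O(\theta)$ if
$$\int W\,\frac{|\nabla^jF|^2}g\le C_j\,\theta^2\varepsilon^{-2j}D_W\qquad\text{for all }j\ge0.$$
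We use three rules.

- Differentiation maps $\mathcal O(\theta)$ to $\mathcal O(\theta/\varepsilon)$.
- Convolution with a measure of bounded mass on $\{|x|\le C\varepsilon\}$ preserves $\mathcal O(\theta)$.
- Suppose that $|F|\le\zeta\,(\sqrt\rho+\sqrt{\rho(\cdot+y)})$ with $|y|\le Ch$, and that $\int W\zeta^2\le C\theta^2D_W$. Then $K*F=\mathcal O(\theta)$.

The last rule holds because $|\nabla^jK*F|^2\le C_j\varepsilon^{-2j}(K*\zeta^2)\,g$ by the Cauchy–Schwarz inequality.

The next lemma says that $g$ nearly solves the stationary equation of the diffusion.

**Lemma 4.2.** *We have $\sigma\nabla g=\mathcal O(1)$, and*
$$\mathcal A^*g:=\tfrac12\Sigma:\nabla^2g-\operatorname{div}(\bar bg)=\operatorname{div}E_1+\nabla^2:(\sigma E_2),\tag{4.8}$$
*where $\|E_1\|+\varepsilon\|\nabla E_1\|\le C\varepsilon D_W$ and $E_2=\mathcal O(\varepsilon)$.*

*Proof.* Let $\tilde\eta_z=h(\tilde\xi_z-a_z)$ and $G_{zk}=K*\omega*(\tilde\eta_z\rho_k)$. We first claim that
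$$g_k-g=\mathcal O(N^{-1/2}),\qquad G_{zk}=\mathcal O(1),\qquad\nabla g_k=\mathcal O(1/\delta).\tag{4.9}$$
The first two bounds follow from the rules, by (4.5) and by $|\tilde\eta_z|\rho_k\le C\langle x\rangle\rho$.

For the third, take a cutoff $\chi$ with $\mathbf 1_{\mathscr B/2}\le\chi\le\mathbf 1_{\mathscr B}$ and $|\nabla\chi|\le C$. By (4.6), $K*\omega*((1-\chi)\rho_k)=\mathcal O(\varepsilon)$, so its gradient is $\mathcal O(1)$. For $z=z_{ki}$, (4.5) and $|\Delta_z\chi|\le Ch\le Cn^{-1/2}$ give $K*\Delta_z(\chi\rho_k)=\mathcal O(n^{-1/2})$. Now (4.7) gives $\nabla K*\omega*(\chi\rho_k)=\mathcal O(n^{-1/2}/h)=\mathcal O(1/\delta)$. This proves (4.9).

Convolving (4.3) with $K*\omega$, we obtain
$$N(Q^*g_\cdot)_k=-\sum_za_z(k)\Delta_{-z}g_k-h^{-1}\sum_z\Delta_{-z}G_{zk}.$$
Expand the first sum to second order and the second sum to first order, with integral remainders. By (4.9), the remainders have the forms $\nabla^2:\mathcal O(nh^3/\delta)$ and $\nabla^2:\mathcal O(h)$. Since $nh^3/\delta\le h$,
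$$N(Q^*g_\cdot)_k=v_k\cdot\nabla g_k-\tfrac12\Gamma_k:\nabla^2g_k+\operatorname{div}\sum_zzG_{zk}+\nabla^2:\mathcal O(h).\tag{4.10}$$
We have $v_k(g_k-g)=\mathcal O(1)$, $\Gamma_k\nabla g_k=\mathcal O(\delta)$ and $h\le\varepsilon$. So (4.10) implies
$$N(Q^*g_\cdot)_k=\operatorname{div}(v_kg+R_k),\qquad R_k=\mathcal O(1).\tag{4.11}$$
By (4.9), the left side is $\mathcal O(N^{1/2})$. Hence $N^{-1/2}v_k\cdot\nabla g=\mathcal O(1)$. Together with (4.9) and (2.2), this gives $\sigma\nabla g=\mathcal O(1)$.

Next, $NQ\phi=-v$ and (4.11) give
$$\sum_k\pi_kv_kg_k=-\sum_k\pi_k\phi_k\,N(Q^*g_\cdot)_k=-\sum_k\pi_k\phi_k\operatorname{div}(v_kg+R_k).$$
Average (4.10) with respect to $\pi$. The left side vanishes. Insert the last identity, and use $\Gamma_k(g_k-g)=\mathcal O(\delta^2\varepsilon)=\mathcal O(h)$. We obtain (4.8) with
$$E_1=\sum_{k,z}\pi_kzG_{zk}-\bar bg,\qquad\sigma E_2=-\sum_k\pi_k\phi_kR_k^{\mathsf T}+\mathcal O(h).$$
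By (2.1) and (2.3), $E_2=\mathcal O(\varepsilon)$.

Finally, let $\mathsf K=K*\omega$. By (4.2), $\sum_zz\tilde\eta_z\rho_k=(b_k+O(h))\rho_k$. Therefore
$$E_1(x)=(\mathsf K*F)(x)+\int\mathsf K(x-y)\bigl(\bar b(y)-\bar b(x)\bigr)\rho(y)\,dy,$$
where $|F|\le Ch\rho+C\langle x\rangle\sum_k|\rho_k-\rho|$. By (4.6), $\|F\|\le C\varepsilon D_W$. The bounds on $E_1$ follow because $\bar b$ is Lipschitz, $|\nabla\mathsf K|\le C\mathsf K/\varepsilon$, and $\int|y|e^{C|y|}\mathsf K(y)\,dy\le C\varepsilon$. ∎

When $\alpha<1$, the scale $\varepsilon$ of $K$ is much larger than the jump size $h$. The next lemma shows that little is lost between the two scales.

**Lemma 4.3.** *If $\Sigma\ge cI$, then $\|r-g\|\le C\varepsilon D_W$.*

*Proof.* Let $\tau(y)=\|r(\cdot+y)-r\|$. Then $\tau(y+y')\le e^{C|y'|}\tau(y)+\tau(y')$. It suffices to show that
$$\varepsilon^{-d}\int_{|y|\le2\varepsilon}\tau(y)\,dy\le C\varepsilon D_W.\tag{4.12}$$
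Indeed, for $|y|\le\varepsilon$, averaging $\tau(y)\le C\tau(y-y')+\tau(y')$ over $|y'|\le\varepsilon$ then gives $\tau(y)\le C\varepsilon D_W$. Iteration gives $\tau(y)\le C(\varepsilon+|y|)e^{C|y|}D_W$ for all $y$, and integration against $K$ proves the lemma.

By (4.6) and (4.7),
$$\|\mathbf 1_{\mathscr B/2}\nabla r_k\|\le CD_W/\delta.\tag{4.13}$$
If $\alpha\ge1$, then $\delta=1$, and (4.12) follows from (4.13) and the last bound in (4.6). From now on let $\alpha<1$, so that $N=\varepsilon^{-2}$.

*Step 1: a transport estimate.* Let $\psi$ be a standard mollifier at scale $\ell=\varepsilon\delta\ge h$, and put $\hat r_k=\psi*r_k$. By (4.13) and (4.6), and since $\ell\delta=h$,
$$\|\mathbf 1_{\mathscr B/3}(\hat r_k-r)\|\le C\varepsilon D_W,\qquad\|\mathbf 1_{\mathscr B/3}\nabla^2\hat r_k\|\le CD_W/h.\tag{4.14}$$
Convolve (4.3) with $\psi*\omega$. In the resulting integrals
$$\int\Delta_{-z}(\psi*\omega)(x-y)\,\tilde\xi_z(y,k)\rho_k(y)\,dy,$$
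replace $\tilde\xi_z(y,k)$ by $\hat\xi_z(x,k)$. The two rates differ by at most $C\ell/h$, and the kernel has $L^1$ norm at most $Ch/\ell$. So the error has norm at most $C$. The switching term has norm at most $CN\varepsilon D_W$ by (4.6). Hence
$$\Bigl\|\sum_z\hat\xi_z(\cdot,k)\Delta_{-z}\hat r_k\Bigr\|\le CD_W/\varepsilon.$$
On $\mathscr B$ we have $|\hat\xi_z|\le Cn$. After a first-order expansion, the remainder has norm at most $Cnh^2D_W/h=CD_W/\varepsilon$ on $\mathscr B/4$, by (4.14). With $F_k=\varepsilon(v_k+b_k)$, we conclude that
$$\|\mathbf 1_{\mathscr B/4}\,F_k\cdot\nabla\hat r_k\|\le CD_W.\tag{4.15}$$

*Step 2: composing flows.* Since $\delta\to0$, ellipticity and (2.2) give $\sum_k(\varepsilon v_k\cdot y)^2\ge c|y|^2$. After relabeling the regimes, the matrix $M$ with columns $\varepsilon v_1,\dots,\varepsilon v_d$ therefore satisfies $|M^{-1}|\le C_1$ for a constant $C_1$.

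For $t\in\mathbb R^d$ with $|t|\le4C_1\varepsilon$, let $\Phi_t$ be the composition of the flows of $F_1,\dots,F_d$, run for times $t_1,\dots,t_d$. Let $\theta$ be a small constant. Trajectories starting in $\theta\mathscr B$ move a distance $O(\varepsilon)$, so they stay in $2\theta\mathscr B\subset\mathscr B/4$. The fields are uniformly Lipschitz, so their flows distort volume and $W$ by bounded factors.

Along the $k$th flow, replace $r$ by $\hat r_k$ using (4.14), and integrate (4.15) in time. Summing over the $d$ flows gives
$$\int_{\theta\mathscr B}W(x)\,|r(\Phi_t(x))-r(x)|\,dx\le C\varepsilon D_W.\tag{4.16}$$

On $2\theta\mathscr B$ we have $|F_k-\varepsilon v_k|\le C\theta$. Hence $|\Phi_t(x)-x-Mt|\le C\theta|t|$ for $x\in\theta\mathscr B$. If $|y|\le2\varepsilon$ and $\theta$ is small, the map
$$t\mapsto M^{-1}\bigl(y-(\Phi_t(x)-x-Mt)\bigr)$$
sends the ball $\{|t|\le4C_1\varepsilon\}$ into itself. By Brouwer's theorem, $\Phi_t(x)=x+y$ for some $t$ in this ball. Since $t\mapsto\Phi_t(x)$ is uniformly Lipschitz, the area formula gives
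$$\int_{|y|\le2\varepsilon}|r(x+y)-r(x)|\,dy\le C\int_{|t|\le4C_1\varepsilon}|r(\Phi_t(x))-r(x)|\,dt.$$
Integrate this against $W$ over $\theta\mathscr B$ and apply (4.16). The complement of $\theta\mathscr B$ is handled by (4.6). This proves (4.12). ∎

**Lemma 4.4.** *If $\Sigma\ge cI$, then $D_W\le C$.*

*Proof.* Apply Lemmas 4.1–4.3 with the constant weight. They give $\int|\nabla g|\le C$ and $\int|r-g|\le C\varepsilon$. By Sobolev's inequality, $g$ is bounded in $L^{1+1/d}$. Choose a fixed $\gamma\in(0,1/d]$ such that $\varepsilon h^{-d\gamma}\le1$. Since $\rho\le Cr$ and $r,g\le h^{-d}$,
$$\int\rho^{1+\gamma}\le C\int g^{1+\gamma}+Ch^{-d\gamma}\int|r-g|\le C.$$
Let $H=W\langle x\rangle$, so that $0\le\log H\le C\langle x\rangle$. Considering separately the cases $\rho\le H^{2/\gamma}$ and $\rho>H^{2/\gamma}$, we see that
$$H\rho\log^+\rho\le C\rho H\log H+C\rho^{1+\gamma}.$$
The right side has bounded integral by (4.1). Lemma 4.1 completes the proof. ∎

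*Proof of Theorem 2.1.* Let $W$ be a mollification of $V\langle x\rangle$ at unit scale. Then $W\asymp V\langle x\rangle$, and (4.1) holds. By Lemma 4.4, $D_W\le C$.

The coefficients of $\mathcal A$ are uniformly elliptic and locally uniformly bounded. So at any fixed positive time, the transition density of $Y$ is bounded below on bounded sets, uniformly in $n$. Harris' theorem [14] states that such a minorization and the drift condition (2.4) imply geometric convergence in the $V$-norm, with constants depending only on those in the two conditions. Thus $\nu$ exists, $\nu(V)\le C$, and
$$|P_tf-\nu(f)|\le Ce^{-\kappa t}V\qquad\text{whenever }|f|\le V;$$
compare [13, Theorem 3.1].

Take $f\in C_c^\infty$ with $|f|\le V$. The function $u=\int_0^\infty(P_tf-\nu(f))\,dt$ solves $\mathcal Au=\nu(f)-f$ and satisfies $|u|\le CV$. Rescale the ball of radius $1/\langle x\rangle$ about $x$ to unit size, which makes the drift bounded. The interior $W^{2,q}$ estimate [12, Theorem 9.11], with $q>d$, then gives $|\nabla u|\le C\langle x\rangle V$.

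Let $\chi_R=\chi_1(\cdot/R)$, $R\ge1$, where $\chi_1$ is a smooth cutoff equal to one near $0$. Put $u_R=\chi_Ru$. Using the equation for $u$, we have, uniformly in $R$,
$$|\nabla u_R|\le CW,\qquad|\Sigma:\nabla^2u_R|+|\mathcal Au_R|\le C\langle x\rangle W.\tag{4.17}$$

For a smooth positive function $\varpi$, two integrations by parts give
$$\int\varpi|\nabla^2u_R|^2=\int\varpi(\Delta u_R)^2+\int\bigl(\Delta u_R\nabla u_R-\nabla^2u_R\nabla u_R\bigr)\cdot\nabla\varpi,$$
where $\Delta$ is the Laplacian. Apply this in the coordinates in which $\Sigma=I$, with $\varpi=g/W$, and use Young's inequality. By (4.17) and Lemma 4.2,
$$\int\frac gW|\nabla^2u_R|^2\le C\int\varpi|\Sigma:\nabla^2u_R|^2+C\int|\nabla u_R|^2\frac{|\nabla\varpi|^2}\varpi\le C\int W\Bigl(\langle x\rangle^2g+\frac{|\nabla g|^2}g\Bigr)\le C.$$
Testing (4.8) with $u_R$ now yields
$$\Bigl|\int g\,\mathcal Au_R\Bigr|\le C\|E_1\|+C\Bigl(\int W\frac{|E_2|^2}g\Bigr)^{1/2}\Bigl(\int\frac gW|\nabla^2u_R|^2\Bigr)^{1/2}\le C\varepsilon.$$
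Let $R\to\infty$, using (4.17) and dominated convergence. We obtain $|\int fg-\nu(f)|\le C\varepsilon$. Taking the supremum over $f$ gives $\|g\,dx-\nu\|_V\le C\varepsilon$. Part (a) follows from Lemma 4.3 and (4.6), with $\varkappa=U*\omega$.

The first bound in (b) follows from (a), since $|f(x+y)-f(x)|\le ChV(x)$ for $|y|\le Ch$. For the second, choose $s\asymp h$ such that $\varkappa$ is carried by $[-s,s]^d$. Let
$$S^+=S+[-s,s]^d,\qquad S^-=\{x:x+[-s,s]^d\subset S\}.$$
These sets are obtained from $S$ by dilating or eroding in one coordinate at a time. By convexity, the step in coordinate $i$ changes a set of length at most $2s$ on each line parallel to the $i$th axis. On such a line, $\sup g\le\int|\partial_ig|\,dx_i$. Hence
$$\int_{S^+\setminus S^-}g\le Cs\int|\nabla g|\le C\varepsilon.$$
Both $\mu_k(S)$ and $\nu(S)$ lie within $C\varepsilon$ of the interval $[\int_{S^-}g,\int_{S^+}g]$. This proves (b).

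For (c), take $c_0$ so small that each generating jump $z$ is fast in some regime. Then $\|\Delta_z\rho\|\le C\varepsilon$ by (4.6). There are only finitely many possible sets of generators. So every $y\in\mathbb Z^d$ with $|y|\le C$ is a sum of boundedly many generators and their negatives, and $\|\Delta_y\rho\|\le C\varepsilon$. Since $\rho$ is constant on cells,
$$|r-\rho|\le\sum_{y\in\mathbb Z^d,\ |y|\le C}|\Delta_y\rho|.$$
Together with (4.6) and (a), this gives $\|\rho_k\,dx-\nu\|_V\le C\varepsilon$. Integrating over cells proves (c). ∎

## 5. Proof of Theorem 2.2

Condition (2.5) makes $P_t$ a strict contraction for $d_{\rm W}$ when $t$ is large. So $\nu$ exists and has a finite first moment. Let $Y^x$ denote the diffusion started at $x$. By Gronwall's inequality, $\mathbb E|Y^x(T)-\varphi_T(x)|\le C_T$. Also $\varphi_T(0)=0$, so (2.5) gives
$$|\varphi_T(x)|\le Ce^{-\kappa T}|x|+C_T.$$
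Thus Assumption 2.2 holds. Proposition 2.1 gives exponential ergodicity and $\mu(\langle x\rangle^2)\le C$. Lemmas 4.1 and 4.2 apply with $W\equiv1$, and they give
$$\int|E_1|\le C\varepsilon,\qquad\int|\nabla E_1|\le C,\qquad\int\frac{|E_2|^2}g\le C\varepsilon^2,\qquad\int\frac{|\nabla E_2|^2}g\le C.\tag{5.1}$$

Let $\operatorname{Lip}(f)\le1$. By (2.5), the function $\int_0^\infty(P_tf-\nu(f))\,dt$ is well defined and has Lipschitz constant at most $C$. Subtract its value at $0$ and call the result $u$. Then $\mathcal Au=\nu(f)-f$ in the sense of distributions. For fixed $n$ the matrix $\Sigma$ is nonsingular, so $u\in W^{3,q}_{\rm loc}$ for all $q<\infty$. The gradient $w=\nabla u$ satisfies
$$|w|\le C,\qquad|\mathcal Aw_i|=|\partial_if+\partial_i\bar b\cdot w|\le C\quad\text{a.e.}$$

We claim that
$$\int g\,|\sigma\nabla^2u|^2\le C.\tag{5.2}$$
Let $\chi_R$ be as in Section 4, and put
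$$\Psi=\chi_R^2|w|^2,\qquad I^2=\int g\,\chi_R^2|\sigma\nabla^2u|^2<\infty.$$
We have $\mathcal A|w|^2=|\sigma\nabla^2u|^2+2w\cdot\mathcal Aw$. Since $|\bar b(x)|\le C|x|$, we also have $|\mathcal A\chi_R^2|\le C$. Therefore
$$\int g\,\mathcal A\Psi\ge I^2-CI-C.$$
On the other hand, $|\Psi|\le C$ and $|\sigma\nabla\Psi|\le C\chi_R|\sigma\nabla^2u|+C$. Use (4.8), integrating its last term by parts only once. By (5.1),
$$\int g\,\mathcal A\Psi\le\int|\operatorname{div}E_1|\,\Psi+C\int|\nabla E_2|\,|\sigma\nabla\Psi|\le C+CI.$$
Hence $I\le C$, and (5.2) follows on letting $R\to\infty$.

Now let $u_R=\chi_Ru$. Since $|u(x)|\le C|x|$, we have $|\nabla u_R|\le C$ and $|\sigma\nabla^2u_R|\le C|\sigma\nabla^2u|+C$. By (4.8), (5.1) and (5.2),
$$\Bigl|\int g\,\mathcal Au_R\Bigr|=\Bigl|-\int E_1\cdot\nabla u_R+\int E_2:\sigma\nabla^2u_R\Bigr|\le C\varepsilon.$$
For fixed $n$, the functions $\mathcal Au_R$ are dominated by a multiple of $\langle x\rangle$. Letting $R\to\infty$ gives $d_{\rm W}(g\,dx,\nu)\le C\varepsilon$.

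The kernels $U$, $\omega$ and $K$ have first moments at most $C\varepsilon$, and $\int|x||\rho_k-\rho|\le C\varepsilon$ by (4.6). So $d_{\rm W}(\mu_k,g\,dx)\le C\varepsilon$, which completes the proof. ∎

## Appendix A. Proof of Proposition 2.1

Let $\psi(x,k)=N^{-1}\sum_l\Upsilon_{kl}(v_l+b_l(x))$. Then
$$NQ\psi=\bar b-(v_k+b_k),\qquad N^{1/2}|\psi|\le C(1+\varepsilon|x|),\qquad\operatorname{Lip}\psi(\cdot,k)\le C\varepsilon^2.$$
The jump rates of $\widehat X$ are at most $C(n+|x|/h)$. It follows from (2.1) that the process $\widehat X+\psi(\widehat X,J)$ has drift
$$\bar b(\widehat X)+O\bigl(\varepsilon(1+\varepsilon|\widehat X|)\bigr).$$
Its martingale part has jumps at most $C\varepsilon(1+\varepsilon|\widehat X|)$, and its predictable quadratic variation has density at most $C(1+\varepsilon|\widehat X|)^2$.

Start the chain at $(x,k)$, and let $S=\sup_{t\le T}|\widehat X(t)-\varphi_t(x)|$. This variable has finite moments, because the jumps are bounded and the rates grow at most linearly. Burkholder's inequality bounds the $L^m$ norm of the supremum of a martingale by the $L^m$ norms of its largest jump and of the square root of its predictable quadratic variation. Combining it with Gronwall's inequality and $|\varphi_t(x)|\le C|x|$ for $t\le T$, we get
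$$\|S\|_{L^m}\le C\bigl(1+\varepsilon|x|+\varepsilon\|S\|_{L^m}\bigr).$$
For large $n$ the last term can be absorbed. Assumption 2.2 then gives
$$\mathbb E_{x,k}|\widehat X(T)|^m\le\tfrac34|x|^m+C.$$
The $T$-skeleton is irreducible and aperiodic, and bounded subsets of its state space are finite. This geometric drift condition therefore gives exponential ergodicity [17, Theorem 15.0.1] and $\mu(|x|^m)\le C$.

For the diffusion, Gronwall's inequality gives $\|\sup_{t\le T}|Y^x(t)-\varphi_t(x)|\|_{L^m}\le C$. So the same drift inequality holds for $P_T$, and iterating it yields (2.4). ∎
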